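\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\enc}{enc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\touch}{touch}

\begin{document}

\title{A Short Proof of the Keller--Perles Theorem on the Convexity Number of Co-Finite Sets in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many convex subsets are needed to cover the complement of $n$ points in the plane? Keller and Perles proved that for $n\ge4$ points in convex position the answer is $\lfloor\frac{n+5}{2}\rfloor$, and that $\frac{7n}{11}+4$ sets suffice for points in general position. For pairwise disjoint sets, they showed that the worst case is $\lfloor\frac{2n+5}{3}\rfloor$. We give a short proof of their full theorem. One application of Euler's formula replaces the inductions and case analyses in the lower bounds, and the ratio $\frac7{11}$ comes from a halving line of ten points. A brief additional argument improves the upper bound to $\frac{7n}{12}+4$.
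\end{abstract}

\section{Introduction}

For $X\subset\R^2$, the \emph{convexity number} $\gamma(X)$ is the least $t$ such that $X$ is a union of $t$ convex sets. A line of research going back to Valentine~\cite{Val} compares it with $\omega(X)$, the largest number of points of $X$ no two of which are joined by a segment in $X$. Matou\v{s}ek and Valtr~\cite{MV} proved that $\gamma\le18\omega^3$ for closed sets, and that $\gamma=O(\omega^4+\lambda\omega^2)$ for sets with $\lambda$ one-point holes. They also showed that the holes matter: a suitably punctured disc has $\omega=3$ and $\gamma\ge\lceil\lambda/2\rceil+1$. See~\cite{Cib} for later developments.

Lawrence and Morris~\cite{LM} considered the sets $\R^2\setminus P$ with $P$ finite, and asked for their convexity number when $P$ is in convex position. Keller and Perles~\cite{KP} answered this question, together with several variants. Let $P$ be a finite set in general position (no three points on a line). A family of convex sets \emph{encapsulates} $P$ if its union avoids $P$ and includes a punctured neighborhood of each point of $P$. We use the notation of~\cite{KP}:
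\begin{itemize}
\item $\cov(P)=\gamma(\R^2\setminus P)$, and $\enc(P)$ is the least size of a family that encapsulates $P$.
\item $\cov_\circ(P)$ and $\enc_\circ(P)$ are the same minima, taken over families of pairwise disjoint sets.
\item An argument $n$ in place of $P$ denotes the maximum over all $n$-point sets in general position. A superscript $c$ restricts this maximum to sets in convex position.
\end{itemize}
Families are finite and non-empty, so all four parameters equal $1$ for $P=\emptyset$. Put $\delta(n)=1$ if $n\in\{0,1,3\}$, and $\delta(n)=0$ for all other $n$. Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[Keller and Perles~\cite{KP}]\label{thm:main}
Let $P$ be a set of $n$ points in general position in the plane.
\begin{enumerate}
\item If $P$ is in convex position, then
\begin{align*}
\enc(P)=\cov(P)&=\left\lfloor\frac{n+5}{2}\right\rfloor-\delta(n),\\
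\enc_\circ(P)=\cov_\circ(P)&=\left\lfloor\frac{2n+5}{3}\right\rfloor.
\end{align*}
Thus these are also the values of $\enc^c(n)=\cov^c(n)$ and of $\enc^c_\circ(n)=\cov^c_\circ(n)$, respectively.
\item In general, $\enc(P)\le\cov(P)\le\frac{7n}{11}+4$ and $\enc_\circ(P)\le\cov_\circ(P)\le\lfloor\frac{2n+5}{3}\rfloor$. Hence
\begin{gather*}
\left\lfloor\frac{n+5}{2}\right\rfloor-\delta(n)\le\enc(n)\le\cov(n)\le\frac{7n}{11}+4,\\
\enc_\circ(n)=\cov_\circ(n)=\left\lfloor\frac{2n+5}{3}\right\rfloor.
\end{gather*}
\end{enumerate}
\end{theorem}

We start from the relation between the two formulas. Write
\[
g(n)=\left\lfloor\frac{n+5}{2}\right\rfloor=\left\lceil\frac n2\right\rceil+2,
\qquad
h(n)=\left\lfloor\frac{2n+5}{3}\right\rfloor=\left\lceil\frac{2n}3\right\rceil+1.
\]
For $n=0,\dots,5$, the values of $g$ are $2,3,3,4,4,5$ and those of $h$ are $1,2,3,3,4,5$. For $n\ge6$ we have $\frac n2+2\le\frac{2n}3+1$. Therefore
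\begin{equation}\label{eq:min}
\left\lfloor\frac{n+5}{2}\right\rfloor-\delta(n)=\min\{g(n),h(n)\}.
\end{equation}

For $P$ in convex position, we show that an encapsulating family has at least $g(n)$ members if two of them meet in the convex hull of $P$, and at least $h(n)$ members otherwise. This gives both lower bounds at once. The dichotomy and the argument for its first half are from~\cite{KP}. There, the second half is handled by an induction with separate arguments for four and five points, and the disjoint setting by another induction with its own cases. We replace all of these by one count of faces in a plane graph. The count is modeled on the folklore proof that a cactus graph with $t$ vertices has at most $\frac32(t-1)$ edges. (For a related linear bound on disjoint covers, with no assumption on the position of the points, see~\cite{KP25}.)

The covers by $g(n)$ and $h(n)$ sets are essentially those of~\cite{KP}, and we include their short proofs. The bound $\frac{7n}{11}+4$ is obtained in~\cite{KP} by examining the possible configurations of the two outer convex layers of $P$. We derive it instead from the single inequality $\cov(10)\le7$, by drawing a vertical line through every eleventh point. The devices involved are classical: rotating a line about a point, as in the study of halving lines~\cite{Lov,ELSS}, and cutting a point set into groups of constant size, as in the counting of empty polygons (see, e.g.,~\cite{BF}).

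The same ingredients also give a better ratio.

\begin{theorem}\label{thm:better}
For every $n$, we have $\cov(n)\le\frac{7n}{12}+4$.
\end{theorem}

The exact values of $\enc(n)$ and $\cov(n)$ remain open.

\medskip

Section~\ref{sec:prelim} contains two elementary observations. We prove the lower bounds in Section~\ref{sec:lower} and the upper bounds in Section~\ref{sec:upper}. The proof of Theorem~\ref{thm:better} comes last, and is not needed for Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $P$ is a finite planar set in general position, and $\conv P$ is its convex hull. The next definition and observation appear in~\cite{KP}.

\begin{definition}
A point $p$ and a set $K$ \emph{touch} if $p$ belongs to the closure of $K$ but not to $K$. We write $\touch(K)$ for the set of points of $P$ that touch $K$.
\end{definition}

\begin{observation}\label{obs:line}
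Let $\K$ encapsulate $P$, and let $S\subset P$ consist of one or two points. Then at least $|S|+1$ members of $\K$ touch a point of $S$.
\end{observation}

\begin{proof}
Take a line $\ell\supset S$. The members that touch no point of $S$ miss a neighborhood of $S$, so the other members together meet all $|S|+1$ components of $\ell\setminus S$. A convex set that avoids $S$ meets at most one component.
\end{proof}

The second observation is a general form of the cuts used in~\cite[Section~4]{KP}.

\begin{observation}\label{obs:cut}
Cut the plane into open regions $U_i$ in one of the following ways:
\begin{enumerate}
\item[(a)] into two half-planes, by a line containing exactly one point of $P$;
\item[(b)] into three sectors with angles less than $\pi$, by three rays from a point of $P$.
\end{enumerate}
Then $\cov(P)\le\sum_i\cov(P\cap U_i)$, and the same holds for $\cov_\circ$.
\end{observation}

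\begin{proof}
Delete the points of $P$ from the cut, and distribute the rest of the cut among the regions as follows. In (a), give one of the two open rays to each half-plane. In (b), general position implies that each ray falls into at most two intervals; give these to the two adjacent sectors, at most one to each.

The enlarged regions $R_i$ are pairwise disjoint and cover $\R^2\setminus P$, and $P\cap R_i=P\cap U_i$. They are convex: in (b), an open segment between points on different sides of a sector lies in the open sector. For each $i$, take an optimal cover of $\R^2\setminus(P\cap U_i)$ and intersect its members with $R_i$. The resulting sets form the required cover.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
If $P$ consists of $n$ points in convex position, then
\[
\enc(P)\ge\min\{g(n),h(n)\}\qquad\text{and}\qquad\enc_\circ(P)\ge h(n).
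\]
\end{theorem}

For $n\le2$ we have $h(n)=n+1$, so the theorem is trivial for $n=0$ and follows from Observation~\ref{obs:line} for $n=1,2$. For the rest of the section, let $n\ge3$, let $Q=\conv P$, and let $\K$ be a family of $t$ convex sets that encapsulates $P$. The theorem is an immediate consequence of the following two propositions.

\begin{proposition}\label{prop:overlap}
If some point $x\in Q$ lies in two members of $\K$, then $t\ge g(n)$.
\end{proposition}

\begin{proof}
Push each $p\in P$ away from $x$, to the point $p'=p+\varepsilon(p-x)$. For small $\varepsilon>0$, all $n$ points $p'$ are covered by $\K$. The two members containing $x$ contain none of them, since $p\in[x,p']$. It therefore suffices to show that no member contains three of them, say $p',q',r'$.

Write $x=\alpha p+\beta q+\gamma r$ with $\alpha+\beta+\gamma=1$, naming the points so that $\alpha\le\beta\le\gamma$. Then $\beta\ge0$, as otherwise the vertex $r$ of $Q$ would be a convex combination of $x,p,q$. Since also $x=\alpha p'+\beta q'+\gamma r'$, we get
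\[
(1+\varepsilon)p=p'+\varepsilon x=(1+\varepsilon\alpha)p'+\varepsilon\beta q'+\varepsilon\gamma r'.
\]
For small $\varepsilon$ the coefficients are non-negative. So a convex set containing $p',q',r'$ contains $p$, and cannot belong to $\K$.
\end{proof}

\begin{proposition}\label{prop:euler}
If no point of $Q$ lies in two members of $\K$, then $t\ge h(n)$.
\end{proposition}

\begin{proof}
We may discard the members that touch no point of $P$. Let $G$ be the bipartite graph on $P\cup\K$ in which $p$ is adjacent to $K$ when they touch.

\medskip\noindent\textbf{Drawing $G$ inside $Q$.}
Put aside the members of degree $1$. Among members of degree $2$ with the same neighbors, put aside all but one. For each remaining $K$, the set $C_K=\conv(\touch(K))$ is a chord of $Q$ (possibly a side) or an inscribed polygon.

The relative interiors of the sets $C_K$ are pairwise disjoint. Indeed, a common relative interior point $z$ of $C_K$ and $C_L$ is an interior point of a polygon or a crossing of two different chords. Either way, $z$ is interior to $Q$, and the two convex hulls still meet near $z$ after their vertices are moved slightly. Moving the vertices of $C_K$ into $K$ and those of $C_L$ into $L$, we obtain a point of $K\cap L\cap Q$, contrary to the assumption.

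Place each remaining $K$ at a relative interior point of $C_K$, and join it to its neighbors by segments. These segments do not cross. Now restore the members that were put aside, inside $Q$ and without crossings: each is a short pendant edge, or a two-edge path running alongside its chord. Since the drawing lies in $Q$, every point of $P$ is incident with the unbounded face.

\medskip\noindent\textbf{Counting faces.}
Let $G$ have $e$ edges and $f$ bounded faces. By Observation~\ref{obs:line}, each $p\in P$ has degree $d(p)\ge2$. Give $p$ the weight $w(p)=\frac13$ if $d(p)=2$, and $w(p)=\frac23$ if $d(p)\ge3$.

The points of $P$ on any cycle have total weight at least $1$. This is clear if there are three or more of them. If there are only two, then they have two common neighbors, and by Observation~\ref{obs:line} one of them has a third neighbor.

The boundary of each bounded face contains a cycle, and $p$ is incident with at most $d(p)-1$ bounded faces. Hence
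\[
f\le\sum_{p\in P}w(p)\bigl(d(p)-1\bigr)\le\sum_{p\in P}\Bigl(d(p)-\frac53\Bigr)=e-\frac{5n}3.
\]
By Euler's formula, $(n+t)-e+f$ is the number of components of $G$, which is at least $1$. Thus $t\ge1-n+e-f\ge\frac{2n}3+1$, and so $t\ge h(n)$.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

We first construct the covers that match Theorem~\ref{thm:lower}, and then combine them to bound $\cov(n)$.

\begin{proposition}\label{prop:convex}
If $P$ consists of $n$ points in convex position, then $\cov(P)\le g(n)$.
\end{proposition}

\begin{proof}
The set $(\conv P)\setminus P$ is convex. So it is enough to cover $\R^2\setminus\conv P$ by $\lceil n/2\rceil+1$ convex sets that avoid $P$. This is trivial for $n=0$, and follows from Observation~\ref{obs:cut}(a) for $n=1$.

For $n\ge2$, let $s=[a,b]$ be a side of $\conv P$ (the whole hull if $n=2$), and let $\ell$ be its line. Add one of the two rays of $\ell\setminus s$ to each open half-plane bounded by $\ell$. This partitions $\R^2\setminus s$ into two convex sets $H_s$ and $H'_s$, where $H_s$ avoids $P$. Take the sets given by induction for $P\setminus\{a,b\}$, intersect them with $H'_s$, and add the set $H_s$.
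\end{proof}

\begin{proposition}\label{prop:disjoint}
For every $n$, we have $\cov(n)\le\cov_\circ(n)\le h(n)$.
\end{proposition}

\begin{proof}
The first inequality is trivial. For $n\le2$, Observation~\ref{obs:cut}(a) gives $\cov_\circ(n)\le n+1=h(n)$. For $|P|=n\ge3$, let $a,o,b$ be consecutive vertices of $\conv P$, with $o$ as the origin. Cut along the rays in the directions $a$, $b$ and $-a-b$. One open sector contains $n-3$ points of $P$, and the other two contain none. By Observation~\ref{obs:cut}(b) and induction, $\cov_\circ(P)\le h(n-3)+2=h(n)$.
\end{proof}

\begin{theorem}\label{thm:general}
We have $\cov(10)\le7$, and $\cov(n)\le\frac{7n}{11}+2$ for every $n$.
\end{theorem}

The cut in the preceding proof passes through three points of $P$. The gain comes from a cut centered at an interior point, which can pass through four.

\begin{claim}\label{cl:rotate}
Let $k\ge1$ and $|P|=n\ge2k+2$, and let $o\in P$ be interior to $\conv P$. Suppose that some line meets $P$ only in $o$ and has at most $k$ points of $P$ on one of its open sides. Then
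\[
\cov(P)\le\cov(k-1)+\cov(n-k-3)+1.
\]
\end{claim}

\begin{proof}
Rotate the line about $o$ by a half-turn. The number of points on the given side changes by one at a time, and ends at $n-1-k\ge k+1$ or more. At a moment when it passes from $k$ to $k+1$, the line contains a second point $a\in P$, and its open sides contain $k$ and $n-k-2$ points.

On each side, choose the point $p\in P$ that maximizes $\angle aop$, and call these two points $b$ and $c$ (see Figure~\ref{fig:cut}). The rays from $o$ through $a,b,c$ bound open sectors containing $k-1$, $n-k-3$ and $0$ points of $P$. The first two have angles less than $\pi$ by construction. So does the empty one, because $o$ is interior to $\conv P$. Now apply Observation~\ref{obs:cut}(b).
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[dashed] (0,0)--(-3,0);
\draw[thick] (0,0)--(3,0);
\draw[thick] (0,0)--(-2.8,1.4);
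\draw[thick] (0,0)--(-2.08,-1.6);
\foreach \x/\y in {0/0,2/0,-1.6/0.8,-1.3/-1,-0.6/1.5,0.5/0.6,1.9/1,-0.3/-1.4,0.8/-0.4,1.5/-1.2}
  \fill (\x,\y) circle (2pt);
\node[above] at (0,0.05) {$o$};
\node[below] at (2,-0.05) {$a$};
\node[above] at (-1.6,0.85) {$b$};
\node[below] at (-1.25,-1.05) {$c$};
\end{tikzpicture}
\caption{The cut of Claim~\ref{cl:rotate} for $n=10$ and $k=4$. The three sectors require at most $3$, $3$ and $1$ convex sets.}
\label{fig:cut}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $|P|=10$. If $P$ is in convex position, then $\cov(P)\le g(10)=7$. Otherwise, some $o\in P$ is interior to $\conv P$. Any line that meets $P$ only in $o$ has at most four points on one side, so Claim~\ref{cl:rotate} gives $\cov(P)\le2\cov(3)+1\le2h(3)+1=7$.

For $n\le10$ we have $\cov(n)\le\frac{2n+5}{3}\le\frac{7n}{11}+2$. For $n\ge11$, choose coordinates in which no two of the points lie on a vertical line, and cut along the vertical line through the eleventh point from the left. By Observation~\ref{obs:cut}(a),
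\[
\cov(n)\le7+\cov(n-11),
\]
and the bound follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A cover of $\R^2\setminus P$ by convex subsets encapsulates $P$, so $\enc(P)\le\cov(P)$ and $\enc_\circ(P)\le\cov_\circ(P)$. For $P$ in convex position, Theorem~\ref{thm:lower} and Propositions~\ref{prop:convex} and~\ref{prop:disjoint} give
\begin{gather*}
\min\{g(n),h(n)\}\le\enc(P)\le\cov(P)\le\min\{g(n),h(n)\},\\
h(n)\le\enc_\circ(P)\le\cov_\circ(P)\le h(n).
\end{gather*}
By~\eqref{eq:min}, this is part~1. The upper bounds in part~2 follow from Theorem~\ref{thm:general} and Proposition~\ref{prop:disjoint}, and the lower bounds follow from part~1.
\end{proof}

We conclude with the improvement of the ratio.

\begin{proof}[Proof of Theorem~\ref{thm:better}]
We use induction on $n$. For $n\le23$ we have $\cov(n)\le\frac{2n+5}3\le\frac{7n}{12}+4$. Let $|P|=n\ge24$, with no two points on a vertical line, and let $S$ consist of the twelve leftmost points of $P$.

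If some $o\in S$ is interior to $\conv P$, apply Claim~\ref{cl:rotate} to the vertical line through $o$, with $k=11$. Since $\cov(10)\le7$, we obtain
\[
\cov(P)\le8+\cov(n-14)\le\frac{7n}{12}+4.
\]

Otherwise, the points of $S$ are vertices of $\conv P$. They are consecutive, since a line separates them from $P\setminus S$, and so they can be paired into six sides $s$ of $\conv P$. Let $H_s,H'_s$ be as in the proof of Proposition~\ref{prop:convex}. The six sets $H_s$ and the set $(\conv S)\setminus S$ are convex and avoid $P$. Every point of $\R^2\setminus P$ that they miss lies in the convex set $R=\bigcap_sH'_s$, which avoids $S$. Intersecting an optimal cover of $\R^2\setminus(P\setminus S)$ with $R$ and adding these seven sets, we obtain
\[
\cov(P)\le7+\cov(n-12)\le\frac{7n}{12}+4.\qedhere
\]
\end{proof}

\end{document}
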